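\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\claimqed}{{\renewcommand{\qedsymbol}{$\blacksquare$}\qed}}

\title{A short proof of the Ore-degree theorem for hypergraph matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a $k$-uniform hypergraph $H$ on $n$ vertices, let $\sigma_k(H)$ denote the smallest degree sum of a non-edge. Guo, Kan, Lu and Yuan proved that if $k\ge3$, $n\ge ks$, $n$ is large and
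\[
\sigma_k(H)>\max\left\{k\left(\binom{n-1}{k-1}-\binom{n-s}{k-1}\right),\ (k-c)\binom{ks-2}{k-1}\right\}
\]
with $c=n-ks+1$, then $H$ has $s$ disjoint edges. We give a short proof of this theorem by examining a bounded number of random edges of a maximum matching. The only results quoted are Farkas' lemma, McDiarmid's inequality and Erd\H{o}s's theorem on complete partite hypergraphs.
\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $H$ consists of a finite vertex set $V(H)$ and a family $E(H)$ of $k$-subsets of $V(H)$, called \emph{edges}. The other $k$-subsets are \emph{non-edges}. The \emph{degree} $d_H(v)$ counts the edges through $v$. A \emph{matching} is a family of pairwise disjoint edges, and $\nu(H)$ is the largest size of a matching. The \emph{Ore-degree} $\sigma_k(H)$ is the minimum of $\sum_{v\in e}d_H(v)$ over all non-edges $e$, with $\sigma_k(H)=\infty$ if $H$ is complete. Put
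\[
D(n,k,s)=\binom{n-1}{k-1}-\binom{n-s}{k-1}.
\]

The Erd\H{o}s Matching Conjecture~\cite{Erdos65} of 1965 predicts how many edges force a matching of size $s$ in an $n$-vertex $k$-graph; see, e.g., \cite{CLZ,Frankl,FK}. Its degree version goes back to Bollob\'as, Daykin and Erd\H{o}s~\cite{BDE}, who showed that minimum degree above $D(n,k,s)$ suffices when $n>2k^3(s+1)$. Huang and Zhao~\cite{HZ} relaxed the last condition to $n\ge3k^2s$. For large $n$, K\"uhn, Osthus and Treglown~\cite{KOT} settled the case $k=3$, and Han, Lu, Wang and Yuan~\cite{HLWY} settled the case of perfect matchings for every $k$.

In the spirit of Ore's theorem~\cite{Ore}, Balogh, Palmer and Raeisi~\cite{BPR} replaced the minimum degree by the Ore-degree. They made the following conjecture and verified it for $n\ge3k^2(s-1)$.

\begin{conjecture}[Balogh--Palmer--Raeisi, \cite{BPR}]\label{conj}
Let $k\ge3$, $s\ge2$ and $n>2ks$. If $H$ is an $n$-vertex $k$-graph with $\sigma_k(H)>kD(n,k,s)$, then $\nu(H)\ge s$.
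\end{conjecture}

Guo, Kan, Lu and Yuan~\cite{GKLY} then found the exact bound for all $s\le n/k$ when $n$ is large.

\begin{theorem}[Guo--Kan--Lu--Yuan, \cite{GKLY}]\label{thm:main}
For each $k\ge3$ there is $n_0$ with the following property. Let $s\ge1$, $n\ge\max\{n_0,ks\}$ and $c=n-ks+1$. Then $\nu(H)\ge s$ for every $n$-vertex $k$-graph $H$ with
\begin{equation}\label{eq:main}
\sigma_k(H)>\max\left\{kD(n,k,s),\ (k-c)\binom{ks-2}{k-1}\right\}.
\end{equation}
\end{theorem}

The bound cannot be lowered. The first term is attained by the family of all $k$-sets meeting a fixed $(s-1)$-set. The second, when positive, is attained by a clique on $ks-1$ vertices together with $c$ isolated vertices. Since $n>2ks$ implies $c>k$, the theorem has the following consequence.

\begin{corollary}[\cite{GKLY}]
Conjecture~\ref{conj} is true whenever $n$ is large in terms of $k$.
\end{corollary}

The proof in~\cite{GKLY} builds an absorbing set by a lemma of Lo and Markstr\"om~\cite{LM}, and finds an almost perfect matching by a compactness argument based on two results of Cao, Liu and Zhang~\cite{CLZ}. In the extremal case it constructs the matching from theorems in~\cite{BPR} and~\cite{HPS}. Wei and Xu~\cite{WX}, building on~\cite{HLWY}, proved the case where $s$ is large and $n\ge ks+\lfloor(k-1)^{k-1}/k^{k-2}\rfloor$.

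In this paper we give a short proof of Theorem~\ref{thm:main} in full. It uses no reserved absorbing set, no regularity or nibble, no limiting argument, and no earlier theorem on hypergraph matchings. As in~\cite{GKLY}, we need Feige's inequality with its equality case, but only for finitely supported variables, and we include its proof.

\medskip
\noindent\textbf{Proof strategy.}
Let $M$ be a maximum matching that misses a $k$-set $R$, and choose a bounded number of edges of $M$ at random. If they could absorb $R$ with edges allowed to repeat, then a blow-up would enlarge $M$. So Farkas' lemma gives a weight function on the sample that obstructs absorption (Section~\ref{sec:absorb}). The sample also inherits the degrees of $H$ (Section~\ref{sec:sample}).

If the weights vanish on almost all sampled edges, then $R$ contains a vertex of small degree (Section~\ref{sec:nonext}). Otherwise Feige's inequality determines almost all the weights exactly. It follows that about a $1/k$ fraction of the sampled vertices have large degree, while no vertex of $R$ does (Section~\ref{sec:ext}).

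In an edge-maximal counterexample, every non-edge can serve as $R$. Hence the vertices of large degree lie in no non-edge, and a direct count shows that there cannot be so many of them (Section~\ref{sec:proof}).

Several ideas are borrowed. The passage from vertex weights to tail inequalities is due to Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS}; see also Ferber and Jain~\cite{FJ}. The use of the cone and lattice spanned by the edges comes from Keevash and Mycroft~\cite{KM}, and blow-ups of small samples were used for tilings by Lang~\cite{Lang}. Edge-maximal counterexamples and their universal vertices are familiar from Lov\'asz's proof of Tutte's theorem~\cite{Lovasz}. The use of the equality case to detect extremal structure, the padding in Lemma~\ref{lem:sat} and the covering argument in Lemma~\ref{lem:low} follow~\cite{GKLY}. The count in Lemma~\ref{lem:univ} is in the spirit of~\cite{BDE,BPR}.

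\smallskip
We use the following notation. The integer $k\ge3$ is fixed, and the constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$. We write $[t]=\{1,\dots,t\}$, $V(M)$ for the set covered by a matching $M$, and $H-R$ for the $k$-graph induced on $V(H)\setminus R$. For an $n$-vertex $k$-graph $H$, set
\[
\rho(v)=\frac{d_H(v)}{\binom{n-1}{k-1}},\qquad p=1-\left(1-\frac1k\right)^{k-1},\qquad\text{so that}\quad \frac59\le p<\frac23 .
\]
For a function $f$ on vertices and a set $S$, we write $f(S)=\sum_{v\in S}f(v)$.

\section{Preliminaries}\label{sec:prelim}

We quote three classical results.

\begin{lemma}[Farkas, see {\cite[Chapter 7]{Schrijver}}]\label{lem:farkas}
If $u\in\mathbb Q^d$ is not a nonnegative rational combination of $g_1,\dots,g_m\in\mathbb Q^d$, then some linear map $w:\mathbb Q^d\to\mathbb Q$ satisfies $w(u)<0$ and $w(g_i)\ge0$ for all $i$.
\end{lemma}

\begin{theorem}[Erd\H{o}s, \cite{Erdos64}]\label{thm:box}
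Let $t,q\ge1$ and $\eta>0$, and let $M$ be a sufficiently large finite set. Every subset of $M^t$ of size at least $\eta|M|^t$ contains a product $M_1\times\dots\times M_t$ with $|M_1|=\dots=|M_t|=q$.
\end{theorem}

\begin{theorem}[McDiarmid, \cite{McD}]\label{thm:mcd}
Let $Z$ be a function of $t$ independent random variables that changes by at most $\Delta$ when one variable is changed. Then $\Prob(|Z-\E Z|\ge\lambda)\le2\exp(-2\lambda^2/(t\Delta^2))$ for all $\lambda>0$.
\end{theorem}

The next statement is a case of Feige's conjecture, proved by Fu, Han, Wang, Yan, Zhang and Zhou~\cite{FHWYZZ} and by Nie and Wei~\cite{NW}. Its equality case is contained in~\cite[Theorem 2.5]{CLZ}. The proof below is that of Milojevi\'c and Sudakov~\cite{MS}, which derives from Han's simplification of an argument of Ling~\cite{Ling}. We only phrase it as an induction and read off the equality case.

\begin{theorem}\label{thm:tail}
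Let $Y_1,\dots,Y_{k-1}$ be independent nonnegative random variables of mean $1$, each taking finitely many values. Then $\Prob(Y_1+\dots+Y_{k-1}\ge k)\le p$. Equality is possible only if every $Y_i$ is supported on $\{0,k\}$.
\end{theorem}

\begin{proof}
The distributions of mean $1$ on a finite set form a polytope whose vertices have at most two atoms, and the probability is linear in the distribution of each $Y_i$. So for both assertions we may assume that each $Y_i$ takes at most two values. For the moment, require only $\E Y_i\le1$. Put
\[
Y=\sum_iY_i,\quad P=\Prob(Y<k)>0,\quad \mu=\E(Y\mid Y<k),\quad g=k-\mu,\quad \beta=\E Y-\mu\ge0 .
\]
We show by induction on the number of nonconstant variables that
\begin{equation}\label{eq:induct}
P\ge(1-1/g)^{\beta}\qquad\text{whenever }g>1 .
\end{equation}
If all variables are constant, then $P=1$. Otherwise, conditionally on $Y<k$, the covariances of $Y$ with the $Y_i$ add up to the variance of $Y$. So this covariance is nonnegative for some nonconstant $Y_i$. If $u$ is the smaller value of $Y_i$, this says that $\E(Y\mid Y<k,\,Y_i=u)\le\mu$.

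Replace $Y_i$ by the constant $u$, and mark the new quantities with primes. Then $\mu'\le\mu$, so $g'\ge g$ and $\Delta:=\beta-\beta'=\E Y_i-u+\mu'-\mu\le1$. As $Y_i$ is independent of $Y'$, we have $\E(Y\mid Y'<k)=\mu+\Delta$. Hence
\[
(g-\Delta)P'=\E\bigl[(k-Y)\mathbf 1_{Y'<k}\bigr]\le\E\bigl[(k-Y)\mathbf 1_{Y<k}\bigr]=gP .
\]
Since $P\le P'$, this gives $\Delta\ge0$. Bernoulli's inequality and the induction hypothesis now yield $P\ge(1-1/g)^{\Delta}(1-1/g')^{\beta'}\ge(1-1/g)^\beta$, proving \eqref{eq:induct}.

Now let all means be $1$, so that $\beta=k-1-\mu$ and $g=\beta+1$. If $\beta=0$, then $P=1$. Otherwise $P\ge(1+1/\beta)^{-\beta}$. This bound is strictly decreasing in $\beta$ and equals $1-p$ at $\beta=k-1$. Thus $P\ge1-p$, and equality requires $\mu=0$. In that case each $Y_i$ takes the values $0$ and some $a_i\ge k$, and $1-p=P=\prod_i(1-1/a_i)$ forces $a_i=k$ for all $i$.
\end{proof}

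\section{An absorbing lemma}\label{sec:absorb}

Let $R=\{v_1,\dots,v_k\}$ be a $k$-set in a $k$-graph $H$. Let $b_1,\dots,b_t$ be disjoint edges of $H-R$, called \emph{blocks}, and let $X$ be their union. A set of vertices is \emph{crossing} if it has at most one vertex in each block. Let $\cE$ be the family of crossing edges of $H$ contained in $X$. For $v\in V(H)$, put
\[
N(v)=\bigl\{S\subseteq X\setminus\{v\}: S\cup\{v\}\text{ is a crossing edge of }H\bigr\}.
\]
We identify subsets and elements of $X$ with their indicator vectors in $\mathbb Z^X$, and extend functions on $X$ linearly. We say that $(b_1,\dots,b_t)$ \emph{absorbs} $R$ if
\begin{equation}\label{eq:absorb}
S_1+\dots+S_k+e_1+\dots+e_\ell=q_1b_1+\dots+q_tb_t
\end{equation}
for some $S_i\in N(v_i)$, some $e_1,\dots,e_\ell\in\cE$ and some integers $q_i$, which are necessarily nonnegative. The sets on the left may overlap or repeat.

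\begin{lemma}\label{lem:absorb}
Let $M$ be a matching in $H-R$ whose size is large in terms of $k$ and $t$. If at least half of the sequences in $M^t$ have distinct entries and absorb $R$, then $\nu(H)>|M|$.
\end{lemma}

\begin{proof}
Label the vertices of each edge of $M$ by $1,\dots,k$. For a sequence with distinct entries, this identifies $X$ with $[t]\times[k]$. Call the resulting list $(\cE,N(v_1),\dots,N(v_k))$ the \emph{type} of the sequence. The type determines whether the sequence absorbs $R$. Fix one identity \eqref{eq:absorb} for each absorbing type, and let $q$ be the largest coefficient $q_i$ that occurs. Both $q$ and the number of types are bounded in terms of $k$ and $t$.

By the pigeonhole principle and Theorem~\ref{thm:box}, there are $M_1,\dots,M_t\subseteq M$ of size $q$ such that all sequences in $M_1\times\dots\times M_t$ have distinct entries and the same absorbing type. In particular, the $M_i$ are pairwise disjoint. Take the identity fixed for this type, and choose $M_i'\subseteq M_i$ of size $q_i$.

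The point $(i,j)$ occurs in exactly $q_i$ terms on the left of \eqref{eq:absorb}. Replace these occurrences bijectively by the vertices labelled $j$ in the edges of $M_i'$. Each term is crossing, so it becomes its own copy in a single sequence of $M_1\times\dots\times M_t$. Hence every $e_h$ and every $S_h\cup\{v_h\}$ becomes an edge of $H$. These edges partition $R\cup V(M')$, where $M'=\bigcup_iM_i'$. Exchanging $M'$ for them enlarges $M$.
\end{proof}

A sequence that does not absorb $R$ carries the following obstruction.

\begin{lemma}\label{lem:weights}
If $(b_1,\dots,b_t)$ does not absorb $R$, then there is $w:X\to\mathbb Q$ with the following properties.
\begin{itemize}
\item[\textup{(W1)}] $w(b_i)=0$ for all $i\in[t]$, and $w(e)\ge0$ for all $e\in\cE$.
\item[\textup{(W2)}] Let $\Lambda$ be the subgroup of $\mathbb Z^X$ generated by the blocks and the edges $e\in\cE$ with $w(e)=0$. Then $\Lambda$ contains no vector $S_1+\dots+S_k+e_1+\dots+e_\ell$ with $S_i\in N(v_i)$, $\ell\ge0$ and $e_h\in\cE$.
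\end{itemize}
\end{lemma}

\begin{proof}
Let $C$ be the set of nonnegative integer combinations of the members of $\cE$ and the vectors $\pm b_i$. Suppose that $e\in\cE$ and $-e\notin C$. Then $-qe\notin C$ for every integer $q\ge1$, because $-e=-qe+(q-1)e$. So Lemma~\ref{lem:farkas} gives a linear map $w_e$ that is nonnegative on $C$ and has $w_e(e)>0$. Let $w$ be the sum of all these maps, with $w=0$ if there are none.

Then (W1) holds. Every $e\in\cE$ with $w(e)=0$ has $-e\in C$, so $\Lambda\subseteq C$. If a vector as in (W2) belonged to $\Lambda$, its negative would belong to $C$. Rearranging would give an identity \eqref{eq:absorb}, a contradiction.
\end{proof}

We write $\xi\equiv\xi'$ when $\xi-\xi'\in\Lambda$.

\section{Sampling a maximum matching}\label{sec:sample}

We keep the notation of Section~\ref{sec:absorb} and let $T=\binom{kt}{k-1}$ be the number of $(k-1)$-subsets of $X$. Fix a vertex $z$ of minimum degree in $H$.

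\begin{definition}
An \emph{$\eps$-sample} for $R$ consists of $t\ge1/\eps$ blocks in $H-R$ and a function $w$ satisfying (W1) and (W2), such that
\begin{equation}\label{eq:degrees}
\bigl||N(v)|/T-\rho(v)\bigr|\le\eps\qquad\text{for all }v\in X\cup R\cup\{z\}.
\end{equation}
It is \emph{extremal} if at least $k$ blocks contain a vertex of nonzero weight.
\end{definition}

\begin{lemma}\label{lem:sample}
Let $\eps>0$ and let $n$ be large in terms of $k$ and $\eps$. Let $M$ be a maximum matching of an $n$-vertex $k$-graph $H$, and suppose that $M$ misses at most $3k$ vertices, including the $k$-set $R$. Then for every $W\subseteq V(H)$ there is an $\eps$-sample for $R$ with $|X\cap W|\le(k|W|/n+\eps)t$.
\end{lemma}

\begin{proof}
Take $t$ large in terms of $k$ and $\eps$, and $n$ large in terms of $t$. Choose $b_1,\dots,b_t\in M$ independently and uniformly. They are distinct with probability $1-O(t^2/n)$.

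For a fixed vertex $v$, let $Z_v$ count the choices of indices $i_1<\dots<i_{k-1}$ and vertices $y_j\in b_{i_j}$ with $\{v,y_1,\dots,y_{k-1}\}\in E(H)$. When the blocks are distinct, $|N(v)|=Z_v-O(T/t)$. A uniform vertex of a uniform edge of $M$ is uniform in $V(M)$, so
\[
\E Z_v=\bigl(\rho(v)+O(1/n)\bigr)\binom t{k-1}k^{k-1}=\bigl(\rho(v)+O(1/t)\bigr)T .
\]
Changing one block changes $Z_v$ by $O(T/t)$. By Theorem~\ref{thm:mcd}, the probability that $|Z_v/T-\rho(v)|>\eps/2$ is at most $2\exp(-\Omega(\eps^2t))$. Conditioning on $b_i$ moves the expectation by only $O(T/t)$, so the same bound holds for each vertex $v$ of the random block $b_i$. Likewise, $\sum_i|b_i\cap W|$ has mean at most $kt|W|/(n-3k)$, and it exceeds $(k|W|/n+\eps)t$ with probability at most $2\exp(-\Omega(\eps^2t))$.

A union bound over these $O(t)$ events shows that more than half of the sequences in $M^t$ have distinct entries and satisfy both \eqref{eq:degrees} and the bound on $|X\cap W|$. By Lemma~\ref{lem:absorb}, one of them does not absorb $R$, and Lemma~\ref{lem:weights} supplies $w$.
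\end{proof}

In the next two sections, $\eps$ is sufficiently small in terms of $k$, and we need only the approximate Ore condition
\begin{equation}\label{eq:ore}
\rho(e)>k(p-\eps)\qquad\text{for every non-edge }e\text{ of }H.
\end{equation}
Two estimates will be used without comment. Only $O(\eps T)$ of the $(k-1)$-subsets of $X$ fail to be crossing, and only $O(\eps T)$ of them meet a given union of $O(\eps t)$ blocks. As $\eps t\ge1$, the latter applies to any $O(1)$ blocks.

\section{Non-extremal case}\label{sec:nonext}

Here we show that almost all vertices of the sample are congruent modulo $\Lambda$.

\begin{lemma}\label{lem:nonext}
If $H$ satisfies \eqref{eq:ore} and has a non-extremal $\eps$-sample for $R$, then $\rho(v)<2^{-k}$ for some $v\in R$.
\end{lemma}

\begin{proof}
Let $X'$ be the union of the blocks on which $w$ vanishes identically. It omits fewer than $k$ blocks, and every crossing edge inside $X'$ lies in $\Lambda$. Choose $x\in X'$ with $\rho(x)$ maximum, and let $F=\{y\in X':y\not\equiv x\}$. For $y\in F$, no subset of $X'$ belongs to both $N(x)$ and $N(y)$. So \eqref{eq:degrees} and the choice of $x$ give
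\[
\rho(x)+\rho(y)\le1+O(\eps)\qquad\text{and}\qquad\rho(y)\le\tfrac12+O(\eps).
\]
Suppose that $F$ meets more than $k$ blocks. Choose $y_1,\dots,y_k\in F$ so that $x,y_1,\dots,y_k$ lie in different blocks. On each of $\{y_1,y_2,\dots,y_k\}$ and $\{x,y_2,\dots,y_k\}$, the sum of $\rho$ is at most $k/2+O(\eps)<k(p-\eps)$. By \eqref{eq:ore}, both sets are edges. Hence $y_1\equiv x$, a contradiction.

Thus, outside at most $2k$ blocks, every vertex of $X$ is congruent to $x$. Any remaining block shows that $kx\equiv0$. If $\rho(v_i)\ge2^{-k}$ for all $i$, then by \eqref{eq:degrees} we can choose each $S_i\in N(v_i)$ inside the remaining blocks. This gives $S_1+\dots+S_k\equiv k(k-1)x\equiv0$, contrary to (W2).
\end{proof}

\section{Extremal case}\label{sec:ext}

We apply Theorem~\ref{thm:tail} to $k-1$ blocks at a time. All the probabilities involved are then multiples of $k^{1-k}$, so the equality case gives stability at once.

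\begin{lemma}\label{lem:ext}
If $H$ satisfies \eqref{eq:ore} and has an extremal $\eps$-sample for $R$, then
\begin{itemize}
\item[\textup{(i)}] $\rho(v)>1/3$ for every $v\in V(H)$;
\item[\textup{(ii)}] $\rho(v)>3/4$ for at least $(1-O(\eps))t$ vertices $v\in X$;
\item[\textup{(iii)}] $\rho(v)\le3/4$ for every $v\in R$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x_i$ be a vertex of least weight in $b_i$, and number the blocks so that $w(x_1)\le\dots\le w(x_t)$. The sample is extremal and each block has weight $0$, so $w(x_k)<0$. Rescale $w$ so that $w(x_k)=-1$. Call a block \emph{standard} if its weights are $k-1,-1,\dots,-1$.

\smallskip\noindent
\textbf{Claim 1.} \emph{All but $O(\eps t)$ blocks are standard.}

\smallskip\noindent
\emph{Proof of Claim 1.}
The crossing set $\{x_1,\dots,x_k\}$ has negative weight, so it is a non-edge. By \eqref{eq:ore}, it contains a vertex $x$ with $\rho(x)>p-\eps$. By (W1), every $S\in N(x)$ has $w(S)\ge-w(x)\ge1$.

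Take any $k-1$ of the blocks $b_{k+1},\dots,b_t$, and choose independent uniform vertices $y_1,\dots,y_{k-1}$, one from each. The variables $1+w(y_i)$ are nonnegative and have mean $1$. By Theorem~\ref{thm:tail}, the probability that $\sum_iw(y_i)\ge1$ is at most $p$. If one of the chosen blocks is not standard, the inequality is strict. The probability is then at most $p-k^{1-k}$, because both it and $p$ are multiples of $k^{1-k}$.

Let $\theta$ be the proportion of nonstandard blocks among $b_{k+1},\dots,b_t$. At least a proportion $\theta$ of the choices of $k-1$ blocks include one. Therefore
\[
p-2\eps\le|N(x)|/T\le p-\theta k^{1-k}+O(\eps),
\]
and so $\theta=O(\eps)$.\claimqed

\smallskip
Let $A$ and $B$ consist of the vertices of standard blocks with weight $k-1$ and $-1$, respectively. For $0\le j\le k-1$, let $\cS_j$ be the family of crossing $(k-1)$-subsets of $A\cup B$ with exactly $j$ vertices in $A$. Its members have weight $(j-1)k+1$, and Claim 1 gives
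\begin{equation}\label{eq:sizes}
\frac{|\cS_j|}{T}=\binom{k-1}{j}\frac{(k-1)^{k-1-j}}{k^{k-1}}+O(\eps).
\end{equation}
In particular, $|\cS_0|=(1-p+O(\eps))T$, and $|\cS_j|=\Omega(T)$ for every $j$.

\smallskip\noindent
\textbf{Claim 2.} \emph{For every vertex $v$, either $\rho(v)\ge p-O(\eps)$ or $N(v)$ contains all but $O(\eps T)$ members of $\cS_0$. For $y\in B$, the family $N(y)$ contains all but $O(\eps T)$ of the $(k-1)$-subsets of $X$ that are not in $\cS_0$.}

\smallskip\noindent
\emph{Proof of Claim 2.}
For $y\in B$, (W1) gives $N(y)\cap\cS_0=\varnothing$, and so $\rho(y)\le p+O(\eps)$. If $v$ forms a non-edge with some $S\in\cS_0$, then $\rho(v)>k(p-\eps)-\rho(S)\ge p-O(\eps)$ by \eqref{eq:ore}. Otherwise the second alternative holds. For $y\in B$ the second alternative fails, so $|N(y)|\ge(p-O(\eps))T$. Since $N(y)$ avoids $\cS_0$, the last assertion follows.\claimqed

\smallskip
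By Claim 2 and \eqref{eq:degrees}, $\rho(z)\ge\min\{p,1-p\}-O(\eps)>1/3$. This proves (i).

For (ii), call a $k$-subset of $X$ \emph{mixed} if it meets both $A$ and $B$. By Claim 2, each $y\in B$ lies in $O(\eps T)$ mixed sets that are not in $\cE$, so there are $O(\eps tT)$ such sets in total. Summing \eqref{eq:sizes} over $j\le k-2$ shows that each $a\in A$ lies in at least $(1-k^{1-k}-O(\eps))T\ge(8/9-O(\eps))T$ mixed sets. If $\rho(a)\le3/4$, then at least $T/8$ of them are not in $\cE$. This can happen for only $O(\eps t)$ vertices $a$, and $|A|=(1-O(\eps))t$. This proves (ii).

For (iii), fix $y\in B$. For any $y'\in B$, Claim 2 gives a set $S\in\cS_1\cap N(y)\cap N(y')$. The edges $S\cup\{y\}$ and $S\cup\{y'\}$ have weight $0$, so $y'\equiv y$. For $a\in A$, the block of $a$ then gives $a\equiv-(k-1)y$. Hence
\begin{equation}\label{eq:lattice}
\xi\equiv-w(\xi)\,y\qquad\text{for every integer vector $\xi$ supported on }A\cup B.
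\end{equation}
Also, $N(y)$ meets $\cS_2$, so there is an edge $e\in\cE$ inside $A\cup B$ with $w(e)=k$.

Suppose that $\rho(v_1)>3/4$, say. By Claim 2, \eqref{eq:degrees} and \eqref{eq:sizes}, we can choose $S_i\in N(v_i)\cap(\cS_0\cup\cS_1)$ for every $i\in[k]$. Since $3/4>p$, we can take $S_1\in\cS_0$. Let $h\ge1$ be the number of indices $i$ with $S_i\in\cS_0$. Then $S_1+\dots+S_k$ has weight $k-hk$, so $S_1+\dots+S_k+(h-1)e$ has weight $0$. By \eqref{eq:lattice} this vector lies in $\Lambda$, contrary to (W2).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

A \emph{counterexample} is a pair $(H,s)$ in which $H$ has $n\ge ks$ vertices, satisfies \eqref{eq:main}, and has $\nu(H)<s$. Call it \emph{saturated} if $c\le2k-2$ and $H-R$ has a matching of size $s-1$ for every non-edge $R$. A vertex is \emph{universal} if it lies in no non-edge.

\begin{lemma}\label{lem:sat}
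For every counterexample there is a saturated one with at least as many vertices.
\end{lemma}

\begin{proof}
If $c\ge2k-1$, add a universal vertex and increase $s$ by one. The non-edges stay the same, and $\nu$ grows by at most one. The old degrees and $D(n,k,s)$ all grow by $\binom{n-1}{k-2}$. The new value of $c$ is $c-k+1\ge k$, so the second term of \eqref{eq:main} is not positive, and we again have a counterexample. Repeat until $c\le2k-2$.

Now add edges for as long as $\nu<s$ can be maintained. This preserves \eqref{eq:main}. At the end, adding any non-edge $R$ would create a matching of size $s$, which would have to use $R$.
\end{proof}

In the next two lemmas, $(H,s)$ is a saturated counterexample and $n$ is large in terms of $k$. Since $s=n/k-O(1)$, condition \eqref{eq:main} gives
\begin{equation}\label{eq:asym}
\rho(e)\ge\max\{kp,\,k-c\}-O(1/n)\qquad\text{for every non-edge }e.
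\end{equation}
Let $L=\{v:\rho(v)<2^{-k}\}$, and let $W$ be the set of universal vertices.

\begin{lemma}\label{lem:low}
Some non-edge is disjoint from $L$.
\end{lemma}

\begin{proof}
Suppose that $H-L$ is complete. It suffices to find a matching that misses at most $c-1$ vertices of $L$. Indeed, while such a matching has fewer than $s$ edges, it misses at least $k+c-1$ vertices, and so it can be extended by an edge of $H-L$. This gives $\nu(H)\ge s$, a contradiction.

The vertices of $L$ in a $k$-set $e$ contribute less than $k2^{-k}\le3/8$ to $\rho(e)$, and $kp\ge5/3$. So by \eqref{eq:asym}, every $k$-set with at least $\min\{k-1,c+1\}$ vertices in $L$ is an edge.

Write $|L|=qk+r$ with $0\le r<k$. If $r<c$, take $q$ disjoint edges inside $L$. Otherwise $qk+c\le n=ks+c-1$, so $(q+1)k\le n$, and there is room for the following choices.
\begin{itemize}
\item If $r>c$, take $q+1$ disjoint $k$-sets meeting $L$ in $k,\dots,k,r$ vertices.
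\item If $r=c$ and $q\ge1$, take $q+1$ disjoint $k$-sets meeting $L$ in $k,\dots,k,k-1,c+1$ vertices.
\item If $r=c$ and $q=0$, take one edge meeting $L$. If there were none, a $k$-set containing $L$ would be a non-edge with degree sum at most $(k-c)\binom{n-c-1}{k-1}=(k-c)\binom{ks-2}{k-1}$, contrary to \eqref{eq:main}.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:univ}
$|W|\le n/k-n/(6k^3)$.
\end{lemma}

\begin{proof}
Put $G=H-W$, $m=s-1-|W|$ and $n'=|V(G)|=n-s+1+m$. A matching of $G$ with more than $m$ edges could be completed to a matching of size $s$ by $k$-sets meeting $W$. So $0\le\nu(G)\le m$. Each $v\in V(G)$ lies in a non-edge, so it is missed by a matching of $H$ of size $s-1$. At least $m$ edges of that matching avoid $W$. Thus $\nu(G)=m$, and every vertex of $G$ is missed by a maximum matching of $G$.

Every edge of $G$ meets the $km$ vertices of any maximum matching. Hence $d_G(v)\le km\binom n{k-2}$ for all $v$, and therefore $|E(G)|\le k^2m^2\binom n{k-2}$. Among the $n'-km\ge k$ vertices missed by a fixed maximum matching of $G$, the $k$ of smallest degree form a non-edge $e$ with
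\[
\sum_{v\in e}d_G(v)\le\frac{k^2|E(G)|}{n'-km}\le\frac{k^4m^2}{n'-km}\binom n{k-2}.
\]
On the other hand, $d_H(v)-d_G(v)=\binom{n-1}{k-1}-\binom{n'-1}{k-1}$ for all $v\in V(G)$, so \eqref{eq:main} gives
\[
\sum_{v\in e}d_G(v)>k\left(\binom{n-s+m}{k-1}-\binom{n-s}{k-1}\right)\ge km\binom{n-s}{k-2}\ge\frac{km}3\binom n{k-2}.
\]
The last step uses $s\le n/k$ and $(1-1/k)^{k-2}>1/3$. Comparing the two bounds gives $m>0$ and $n'-km<3k^3m$. So $4k^3m>n'\ge2n/3$, and $|W|=s-1-m\le n/k-n/(6k^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\eps$ small in terms of $k$, and then $n_0$ large. If the theorem fails, Lemma~\ref{lem:sat} gives a saturated counterexample $(H,s)$ with $n\ge n_0$. It satisfies \eqref{eq:ore} by \eqref{eq:asym}. By Lemma~\ref{lem:low} there are non-edges disjoint from $L$. Among them, choose $R$ to maximize $\max_{v\in R}\rho(v)$.

Let $M$ be a matching of size $s-1$ in $H-R$. It is a maximum matching of $H$ and misses $k+c-1\le3k$ vertices. By Lemmas~\ref{lem:sample} and~\ref{lem:univ}, there is an $\eps$-sample for $R$ with
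\[
|X\cap W|\le\left(1-\frac1{6k^2}+\eps\right)t .
\]
As $R\cap L=\varnothing$, this sample is extremal by Lemma~\ref{lem:nonext}. Lemma~\ref{lem:ext}(i) now shows that $L=\varnothing$, and Lemma~\ref{lem:ext}(ii) gives a vertex $a\in X\setminus W$ with $\rho(a)>3/4$. Since $a$ lies in a non-edge, the choice of $R$ implies that $\rho(v)>3/4$ for some $v\in R$. This contradicts Lemma~\ref{lem:ext}(iii).
\end{proof}

\section*{Declaration of the use of AI}
The argument and the text of this paper were produced by an AI model, drawing on the sources credited above.

\end{document}
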